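\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}

\begin{document}

\title{Exact asymptotics for the Le Cam distance between density estimation, Poisson processes and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ray and Schmidt-Hieber found the order of the Le Cam deficiencies between density estimation and Gaussian white noise for H\"older smoothness $1/2<\beta\leq 1$. We determine these deficiencies up to a factor $1+o(1)$, for every non-integer $\beta>1/2$. Both are asymptotic to $2\Phi(\kappa_\beta\sqrt{I_n}/2)-1$, where $I_n$ is an explicit functional of the parameter space and the constant $\kappa_\beta$ solves a variational problem in the white noise model. The densities may be small, and the formula describes the whole transition from asymptotic equivalence to deficiency one. Poisson intensity estimation obeys the same formula. For integer $\beta$ we obtain it up to the value of the constant.
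\end{abstract}

\paragraph{AMS 2020 Subject Classification:} Primary 62B15; secondary 62G07, 62G20.

\paragraph{Keywords:} Le Cam deficiency; exact constant; asymptotic equivalence; density estimation; Poisson process; Gaussian white noise.

\section{Introduction}

An unknown density $f$ on $[0,1]$ can be observed through $n$ independent draws, through a Poisson process with intensity $nf$, or through the Gaussian white noise model
\begin{align}
dY_t=2\sqrt{f(t)}\,dt+n^{-1/2}dW_t,\qquad t\in[0,1].
\label{eq.GWN}
\end{align}
Nussbaum \cite{N} proved that the Le Cam distances between these experiments tend to zero on H\"older balls of smoothness $\beta>1/2$ whose elements are bounded away from zero. This fails at $\beta=1/2$ by Brown and Zhang \cite{BZ}. The speed of convergence was found by Ray and Schmidt-Hieber \cite{RS}. For $1/2<\beta\leq1$ and densities of larger order than $n^{-\beta/(\beta+1)}\log^8n$, they bounded the squared deficiencies between either of the first two experiments and \eqref{eq.GWN} by a multiple of
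\begin{align*}
1\wedge n^{\frac{1-2\beta}{2\beta+1}}\sup_{f\in\Theta}\int_0^1f(x)^{-\frac{2\beta+3}{2\beta+1}}dx,
\end{align*}
where $\Theta$ is the parameter space. They also proved lower bounds of this form for every $\beta$.

In this article we determine the deficiencies up to a factor $1+o(1)$. Let $\beta>1/2$ be any non-integer, let $A$ be the bound on the H\"older seminorm, and suppose that the densities are of larger order than $n^{-\beta/(\beta+1)}$. Provided that the supremum below can be approached from the interior of $\Theta$, each of the four deficiencies equals
\begin{align}
(1+o(1))\Big[2\Phi\Big(\frac{\kappa_\beta}{2}\sup_{f\in\Theta}\sqrt{I_n(f)}\Big)-1\Big],
\label{eq.main}
\end{align}
where $\Phi$ is the standard normal c.d.f., $\kappa_\beta\in(0,\infty)$ depends only on $\beta$, and
\begin{align}
I_n(f):=A^{\frac4{2\beta+1}}\,n^{\frac{1-2\beta}{2\beta+1}}\int_0^1f(x)^{-\frac{2\beta+3}{2\beta+1}}dx.
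\label{eq.In}
\end{align}
On a fixed H\"older ball, \eqref{eq.main} gives the exact constant in front of the rate. It shows that simulating white noise from a sample is asymptotically as hard as simulating a sample from white noise. If the densities are so small that $\sup_fI_n(f)$ has a finite positive limit, the deficiencies converge to a number strictly between zero and one, and they converge to one if $\sup_fI_n(f)\to\infty$. Neither the restriction $\beta\leq1$ nor the factor $\log^8n$ is needed.

Earlier quantitative results for these models concern orders of magnitude. Besides \cite{RS}, which is the closest work, upper bounds were obtained by Carter \cite{C}, Brown et al.\ \cite{BCLZ} and Mariucci \cite{M}, and for a single Poisson variable by Ouimet \cite{O}. Exact deficiencies for some parametric experiments can be found in Torgersen \cite{T}. Recently, Shvets \cite{S} expressed the leading coefficient of a deficiency as a convex program, for finite parameter sets in shuffle models.

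The constant has the following origin. After a square root transformation, a large Poisson count is a normal variable with a small skewness. A Markov kernel can remove part of this skewness by letting the observation jump with small probability. By convex duality, the part that cannot be removed is the part that Bayes decision problems can detect. The errors made on many short intervals then add up according to the central limit theorem, which produces $\Phi$.

Several tools come from earlier work. Localization in this problem goes back to \cite{N}, and fine resolution levels are treated with the quantile coupling of \cite{BCLZ}. The Poissonization bound is taken from \cite{RS}. So is the idea of proving lower bounds by thresholding a weighted sum of local losses, which is applied there to two-point problems. To reach the constant we have to allow arbitrary local decision problems and construct a kernel that matches the best of them.

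The result has limits. We have no closed form for $\kappa_\beta$, and the jump rates of the kernel come from a separation argument. For integer $\beta$ we prove upper and lower bounds of the form \eqref{eq.main} with different constants. As in \cite{RS}, only the unit interval is considered.

{\it Notation:} We write $a_n\lesssim b_n$ if $a_n=O(b_n)$, $a_n\ll b_n$ if $a_n=o(b_n)$, $a_n\asymp b_n$ if $a_n\lesssim b_n\lesssim a_n$, and $a_n\sim b_n$ if $a_n/b_n\to1$. Let $\|P-Q\|_{\TV}=\sup_B|P(B)-Q(B)|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. For experiments $\mE=(P_\theta)$ and $\mE'=(Q_\theta)$, the deficiency is $\delta(\mE,\mE')=\inf_M\sup_\theta\|MP_\theta-Q_\theta\|_{\TV}$, with the infimum over Markov kernels, and the Le Cam distance $\Delta$ is the larger of the two deficiencies. The standard normal density in any dimension is $\phi$, and $H_3(z)=z^3-3z$. Finally,
\begin{align*}
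\Psi(x):=2\Phi(x/2)-1,\qquad \gamma:=\frac{2\beta+3}{2\beta+1},\qquad \omega:=(\beta\wedge1)-\frac12 .
\end{align*}
The function $\Psi$ is Lipschitz, and $\Psi(x)\sim x/\sqrt{2\pi}$ as $x\to0$.

\section{Main results}
\label{sec.main}

{\it Experiments:} Let $\Theta_n$ be a set of densities on $[0,1]$. In $\mE_n^D(\Theta_n)$ we observe $n$ i.i.d.\ variables with density $f\in\Theta_n$, in $\mE_n^P(\Theta_n)$ a Poisson process with intensity $nf$, and in $\mE_n^G(\Theta_n)$ the path \eqref{eq.GWN}. Throughout, $\delta_n$ denotes any one of
\begin{align*}
\delta(\mE_n^D,\mE_n^G),\qquad\delta(\mE_n^G,\mE_n^D),\qquad\delta(\mE_n^P,\mE_n^G),\qquad\delta(\mE_n^G,\mE_n^P)
\end{align*}
on the parameter space $\Theta_n$.

{\it Function spaces:} Write $\beta=k+\alpha$ with $k$ an integer and $0<\alpha\leq1$. Put $|f|_\beta=\sup_{x\neq y}|f^{(k)}(x)-f^{(k)}(y)|/|x-y|^\alpha$, the supremum being over the domain of $f$. Let $\mF^\beta(A,R)$ be the set of densities on $[0,1]$ with
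\begin{align*}
|f|_\beta\leq A\qquad\text{and}\qquad|f^{(i)}|\leq Rf^{1-i/\beta}\quad\text{for }1\leq i\leq k.
\end{align*}
The second requirement is the flatness condition of \cite{RS} and is void for $\beta\leq1$. Each of these classes is contained in one of the balls $\mathcal H^\beta(R')$ of \cite{RS}, and conversely. We keep the radius $A$ separate because it enters the constant. Our standing assumption is
\begin{align}
\beta>\tfrac12,\qquad\Theta_n\subset\mF^\beta(A,R),\qquad\inf_{f\in\Theta_n}\inf_xf(x)\gg n^{-\frac\beta{\beta+1}}.
\label{eq.regular}
\end{align}
For the failure of asymptotic equivalence at smaller densities, see \cite{RS2}.

{\it The constant:} For an even integer $L$, let $\mB_L$ be the set of functions $\vartheta$ on $\R$ that vanish outside $[0,L]$ and satisfy
\begin{align}
|\vartheta|_\beta\leq1,\qquad\int\vartheta=0,\qquad|\vartheta^{(k)}(t)|\leq\tfrac12\big(t\wedge(L-t)\big)^\alpha\quad\text{on }[0,L].
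\label{eq.BL}
\end{align}
The last condition lets us concatenate such functions within the seminorm bound. A {\it block problem} consists of an even integer $L$, a finite-dimensional space $V$ spanned by elements of $\mB_L$, a prior $\pi$ on $V\cap\mB_L$, finitely many actions $a$, and a bounded measurable gain function $u(\vartheta,a)$. One observes
\begin{align*}
dY_t=\vartheta(t)\,dt+dW_t,\qquad t\in[0,L],\quad\vartheta\sim\pi.
\end{align*}
Actions whose gains agree $\pi$-a.e.\ are identified. The Bayes action $a^*(Y)$ is then almost surely unique, since ties occur on the zero set of the Laplace transform of a non-zero, compactly supported signed measure. We call $g=u(\vartheta,a^*(Y))$ the {\it realized gain}. For an orthonormal basis $(v_i)$ of $V$, put $Z_V(t)=\sum_iv_i(t)\int v_i\,dW$ and
\begin{align*}
s_V:=-\frac1{12}\int_0^L\big(Z_V(t)^3-3Z_V(t)\,\E Z_V(t)^2\big)dt.
\end{align*}
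With the supremum over all block problems and $0/0=0$, define
\begin{align}
\kappa_\beta:=\sup\frac{|\E[g\,s_V]|}{\sqrt{L\Var g}}.
\label{eq.kappa}
\end{align}
Thus $\kappa_\beta$ is the largest first order effect that skewness of the noise can have on a Bayes gain, relative to the fluctuations of that gain. Lemma \ref{lem.kappa} shows that $0<\kappa_\beta<\infty$.

\begin{thm}[Upper bound]
\label{thm.ub}
If \eqref{eq.regular} holds and $\beta$ is not an integer, then
\begin{align*}
\delta_n\leq(1+o(1))\,\Psi\Big(\kappa_\beta\sup_{f\in\Theta_n}\sqrt{I_n(f)}\Big).
\end{align*}
\end{thm}

A lower bound can only involve densities that are not isolated in $\Theta_n$. We call a sequence $(f_n)$ {\it interior} if, for some $A'<A$, $R'<R$, $\eta>0$ and $C<\infty$,
\begin{itemize}
\item[(a)] $f_n\in\mF^\beta(A',R')$ and $|f_n^{(k+1)}|\leq Cf_n^{1-(k+1)/\beta}$;
\item[(b)] every $f\in\mF^\beta(A,R)$ with $|f-f_n|\leq\eta f_n$ belongs to $\Theta_n$.
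\end{itemize}
Since $1-(k+1)/\beta\leq0$, the bound in (a) holds whenever $f_n^{(k+1)}$ is uniformly bounded.

\begin{thm}[Lower bound]
\label{thm.lb}
If \eqref{eq.regular} holds, $\beta$ is not an integer and $(f_n)$ is interior, then
\begin{align*}
\delta_n\geq(1-o(1))\,\Psi\big(\kappa_\beta\sqrt{I_n(f_n)}\big).
\end{align*}
\end{thm}

Together these theorems give \eqref{eq.main} whenever interior sequences attain $\sup_{\Theta_n}I_n$ up to a factor arbitrarily close to one. This is the case for the usual parameter spaces.

\begin{thm}[Exact deficiencies on H\"older balls]
\label{thm.exact}
Let $\Theta_n$ consist of all densities with $|f|_\beta\leq A$ and $f\geq\varepsilon_n$.
\begin{itemize}
\item[(i)] If $\beta>1/2$ is not an integer and $\varepsilon_n=\varepsilon\in(0,1)$, so that $\Theta_n=\Theta$, then
\begin{align*}
\lim_{n\to\infty}n^{\frac{2\beta-1}{4\beta+2}}\,\delta_n=\frac{\kappa_\beta}{\sqrt{2\pi}}\,A^{\frac2{2\beta+1}}\Big(\sup_{f\in\Theta}\int_0^1f^{-\gamma}\Big)^{1/2}.
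\end{align*}
\item[(ii)] If $1/2<\beta<1$, $A>\beta+1$ and $\varepsilon_n\sim c\,n^{-(2\beta-1)/(2\beta+3)}$ with $c>0$, then
\begin{align*}
\lim_{n\to\infty}\delta_n=\Psi\Big(\kappa_\beta A^{\frac2{2\beta+1}}\sqrt{z_A\,c^{-\gamma}}\Big),\qquad z_A:=1-\Big(\frac{\beta+1}A\Big)^{\frac1{\beta+1}}.
\end{align*}
\end{itemize}
\end{thm}

For non-integer $\beta$, oscillations on very different scales do not compete for the seminorm, and both bounds use this. For integer $\beta$ they do compete, and we obtain the following statement.

\begin{thm}[Integer smoothness]
\label{thm.int}
If \eqref{eq.regular} holds and $\beta$ is an integer, then Theorem \ref{thm.ub} remains true with $\kappa_\beta$ replaced by some $C(\beta,A,R)<\infty$, and Theorem \ref{thm.lb} with $\kappa_\beta$ replaced by some $c(\beta,A,A')>0$.
\end{thm}

Section \ref{sec.reduction} replaces the Poisson process by white noise with a small skewness. Sections \ref{sec.ub} and \ref{sec.lb} bound the deficiencies between skewed and Gaussian noise from above and from below. The theorems are deduced in Section \ref{sec.completion}. Two technical results are proved in the appendix.

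\section{Reduction to skewed white noise}
\label{sec.reduction}

Assume \eqref{eq.regular} and put $\bar I_n=\sup_{f\in\Theta_n}I_n(f)$. Theorem 1 of \cite{RS} states that
\begin{align*}
\Delta\big(\mE_n^D(\Theta_n),\mE_n^P(\Theta_n)\big)^2\lesssim n^{-\frac{2\beta}{2\beta+1}}\log^2n\,\sup_{f\in\Theta_n}\int_0^1\Big(\frac1f\wedge n^{\frac\beta{\beta+1}}\Big)^{\frac1{2\beta+1}}.
\end{align*}
As the densities are uniformly bounded, this gives
\begin{align}
\Delta\big(\mE_n^D(\Theta_n),\mE_n^P(\Theta_n)\big)=o\big(1\wedge\bar I_n^{1/2}\big).
\label{eq.poissonization}
\end{align}
It is therefore enough to compare $\mE_n^P$ with $\mE_n^G$.

\subsection{Localization}

Localizing by sample splitting would lose a constant factor. We instead add so much noise to a preliminary estimator that it becomes almost independent of the data, a device familiar from differential privacy \cite{DMNS}.

If $f\in\mF^\beta(A,R)$, then $f$ is $\beta$-H\"older for $\beta\leq1$ and $f^{1/\beta}$ is Lipschitz for $\beta>1$. Hence, uniformly over $f$ and intervals $J$,
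\begin{align}
\sup_Jf\lesssim\inf_Jf+|J|^\beta,\qquad\text{and}\qquad\frac{\sup_Jf}{\inf_Jf}\to1\quad\text{as}\quad\frac{|J|^\beta}{\sup_Jf}\to0.
\label{eq.flat}
\end{align}
By \eqref{eq.regular} there is $\nu_n\to\infty$ such that
\begin{align}
(f/n)^{1/(2\beta+1)}\leq f^{1/\beta}/\nu_n\qquad\text{for all }f\in\Theta_n.
\label{eq.scales}
\end{align}
Choose $K=K_n\to\infty$ with $K^{1+2/\beta}\ll\nu_n$, and let $C_1$ be a large constant. A {\it chart} $c$ is a finite partition of $[0,1]$ into dyadic intervals $J$, together with numbers $c_J\leq C_1K^2|J|^\beta$ that are integer powers of $1+1/K$. For a sequence $\eta_n\to0$, set
\begin{align*}
\Theta_n(c):=\{f\in\Theta_n:|f/c_J-1|\leq\eta_n\text{ on every }J\}.
\end{align*}

\begin{lem}
\label{lem.loc}
If $\eta_n\to0$ slowly enough, then the sets $\Theta_n(c)$ cover $\Theta_n$ and
\begin{align*}
\Delta\big(\mE_n^P(\Theta_n),\mE_n^G(\Theta_n)\big)\leq\sup_c\Delta\big(\mE_n^P(\Theta_n(c)),\mE_n^G(\Theta_n(c))\big)+o\big(\bar I_n^{1/2}\big).
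\end{align*}
\end{lem}

\begin{proof}
If the data are Poisson, with $N_J$ points in $J$, let $\widehat a_J=(N_J/(n|J|))^{1/2}$ and $a_J=(|J|^{-1}\int_Jf)^{1/2}$. If they are Gaussian, let $\widehat a_J=(2|J|)^{-1}\int_JdY$ and $a_J=|J|^{-1}\int_J\sqrt f$. In both cases $\inf_Jf\leq a_J^2\leq\sup_Jf$ and $\E(\widehat a_J-a_J)^2\leq1/(n|J|)$.

Let $\xi_J$ be independent with density $\cos^2(\pi x/2)$ on $[-1,1]$, and put $\widetilde a_J=\widehat a_J+|J|^{\beta/2}\xi_J$. Starting from $[0,1]$, bisect $J$ as long as $\widetilde a_J<K|J|^{\beta/2}$. On a terminal interval, round $\widetilde a_J^2$ to a power $c_J$ of $1+1/K$.

Consider first the ideal procedure, in which $a_J$ replaces $\widehat a_J$. By \eqref{eq.flat}, applied to the parent of $J$, it visits only intervals in the finite set
\begin{align*}
\mathcal T(f)=\{J:\sup\nolimits_Jf\leq\tfrac12C_1K^2|J|^\beta\}.
\end{align*}
On a terminal interval $a_J\geq(K-1)|J|^{\beta/2}$, so $f/c_J\to1$ uniformly by \eqref{eq.flat}. The ideal procedure therefore always returns a chart with $f\in\Theta_n(c)$, and this chart is independent of the data.

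We have $H^2(\xi_J+a,\xi_J+a')\lesssim(a-a')^2$. The joint laws of the data and $(\widetilde a_J)_{J\in\mathcal T(f)}$ under the two procedures thus have squared Hellinger distance at most a multiple of
\begin{align*}
\sum_{J\in\mathcal T(f)}\frac1{n|J|^{1+\beta}}=\int_0^1\sum_{x\in J\in\mathcal T(f)}\frac{dx}{n|J|^{2+\beta}}\lesssim\int_0^1\frac{K^{2+4/\beta}}{nf^{1+2/\beta}}\lesssim\frac{K^{2+4/\beta}}{\nu_n^2}I_n(f),
\end{align*}
where the last step uses \eqref{eq.scales}. So the two procedures can be coupled to have the same data and the same chart with probability $1-o(\bar I_n^{1/2})$. Now apply to the data a nearly optimal kernel for the chart returned by the actual procedure, and an arbitrary kernel if no chart with $\Theta_n(c)\neq\varnothing$ is returned. There are countably many charts, so this is a Markov kernel.
\end{proof}

\subsection{Rescaling to blocks}
\label{sec.blocks}

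Fix an even integer $L$, a number $A_*>0$ and a chart with $\Theta_n(c)\neq\varnothing$. By \eqref{eq.scales}, $|J|/(c_J/n)^{1/(2\beta+1)}\gtrsim K^{-2/\beta}\nu_n\to\infty$. We can therefore divide each $J$ into a diverging number of {\it blocks} of equal length $L\ell_J$, where, uniformly in $J$,
\begin{align*}
\ell_J\sim\big(c_J/(nA_*^2)\big)^{1/(2\beta+1)}.
\end{align*}
Number all blocks by $j=1,\ldots,m$. If block $j$ lies in $J$ and starts at $x_j$, put
\begin{align*}
\theta_j(t):=2\sqrt{n\ell_Jf(x_j+\ell_Jt)},\quad t\in[0,L],\qquad\rho_j:=(n\ell_Jc_J)^{-1/2},\qquad\tau^2:=L\sum_{j=1}^m\rho_j^2.
\end{align*}
After rescaling, $\mE_n^P$ becomes the experiment $\mP$ of observing independent Poisson processes on $[0,L]$ with intensities $\theta_j^2/4$. Likewise, $\mE_n^G$ becomes the experiment $\mG$ of observing independent paths $dY_j=\theta_j\,dt+dW_j$. The law of one such path is denoted by $Q_{\theta_j}$.

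\begin{lem}
\label{lem.rescale}
Uniformly over charts and $f\in\Theta_n(c)$,
\begin{align*}
\tau^2\sim(A_*/A)^{\frac4{2\beta+1}}I_n(f),\qquad\max_j\rho_j=o(1\wedge\tau),\qquad\max_j\|\rho_j\theta_j/2-1\|_\infty\to0.
\end{align*}
Moreover $\max_j|\theta_j|_\beta\leq A/A_*+o(1)$ if $\beta$ is not an integer, and $\max_j|\theta_j|_\beta\leq C(\beta,A,R)/A_*$ for large $n$ otherwise.
\end{lem}

\begin{proof}
The first claim follows from $\tau^2=\sum_J|J|/(nc_J\ell_J^2)$. The second holds because $\rho_j^{-2}\gtrsim\nu_n^{2\beta}$ and each $J$ contains a diverging number of blocks. The third follows from the definition of $\Theta_n(c)$.

Let $x,y$ lie in one block. We claim that
\begin{align*}
\big|(2\sqrt f)^{(k)}(x)-(2\sqrt f)^{(k)}(y)\big|\leq c_J^{-1/2}|x-y|^\alpha\Big(A+o(1)+C\big(|x-y|/c_J^{1/\beta}\big)^{1-\alpha}\Big).
\end{align*}
For $k=0$ this is immediate. For $k\geq1$, the function $(2\sqrt f)^{(k)}-f^{(k)}f^{-1/2}$ is a linear combination of terms $f^{1/2-r}f^{(i_1)}\cdots f^{(i_r)}$ with $1\leq i_s<k$ and $\sum_si_s=k$. By flatness, the derivatives of these terms, and also $f^{(k)}(x)(f^{-1/2})'$, are $O(c_J^{1/2-(k+1)/\beta})$ on the block. This proves the claim. Now multiply by $\sqrt{n\ell_J}\,\ell_J^k$, and use $\sqrt{n/c_J}\,\ell_J^{\beta+1/2}\to1/A_*$ and $\ell_J\ll c_J^{1/\beta}$.
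\end{proof}

From now until Section \ref{sec.completion}, we consider $\mP$ and $\mG$ for fixed $L$ and for any sequence of arrays $(\rho_j)$ and sets of parameters $(\theta_j)$ such that, uniformly in the parameter,
\begin{align}
\tau=O(1),\qquad\max_j\rho_j=o(\tau),\qquad\max_j\|\rho_j\theta_j/2-1\|_\infty\to0,\qquad\max_j|\theta_j|_\beta\leq C_0.
\label{eq.B}
\end{align}

\subsection{Replacing the Poisson process}

Let $[x]$ be the point of $[-\frac12,\frac12]$ closest to $x$, and consider the skewed normal density
\begin{align}
q_t(z):=\phi(z)\big(1-[tH_3(z)/12]\big).
\label{eq.q}
\end{align}
Fix $h\in\{1,\frac12,\frac14,\ldots\}$ and put $e_i=h^{-1/2}\mathbf 1_{[(i-1)h,ih)}$ for $i=1,\ldots,L/h$. On a block with parameters $\theta$ and $\rho$, let $Z_i=\int e_i(dY-\theta\,dt)$ and define the law $S^h_\theta$ by
\begin{align}
\frac{dS_\theta^h}{dQ_\theta}=\prod_i\big(1-[\rho h^{-1/2}H_3(Z_i)/12]\big).
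\label{eq.S}
\end{align}
The $Z_i$ thus have density $q_{\rho/\sqrt h}$, while the rest of the noise stays Gaussian. For fixed $h$ and $L$ the ratio \eqref{eq.S} is bounded above and away from zero. In every $L^p(Q_\theta)$ with $p<\infty$,
\begin{align}
\frac{dS_\theta^h}{dQ_\theta}=1+\rho s_h+O(\rho^2),\qquad s_h:=-\frac1{12\sqrt h}\sum_iH_3(Z_i).
\label{eq.sh}
\end{align}
Let $\mS_h$ be the product of these experiments over the blocks. We also write $\mS_\infty=\mG$ and $s_\infty=0$.

\begin{prop}
\label{prop.reduction}
Under \eqref{eq.B}, $\Delta(\mP,\mS_h)\leq(Ch^\omega+o(1))\tau$, where $C$ depends only on $\beta$ and $C_0$.
\end{prop}

\begin{proof}
Split each block into $L/2$ pairs of adjacent cells of length one. Both experiments are products over the cells. We first convert the left cell of every pair, and then the right cell. In each conversion, and in either direction, the unchanged cell supplies an independent preliminary estimator. Squared Hellinger distances are subadditive over the pairs. It therefore suffices to convert one cell with expected squared Hellinger error at most $(Ch^{2\omega}+o(1))\rho^2$.

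{\it (I) The preliminary estimator.} Let $\|\cdot\|_*$ be the sum of the supremum norm and the $(\beta\wedge1)$-H\"older seminorm on the pair. Let $\lambda=\theta^2/4$ and let $p$ be a Taylor polynomial of $\theta$ of degree $k$. Then $\|\theta-p\|_*\lesssim1$ and $\|p\|_*\lesssim\|p\|_\infty\lesssim1/\rho$, so that $\|\lambda-p^2/4\|_*\lesssim1/\rho$.

Let $P_0,P_1,\ldots$ be the orthonormal polynomials of the unchanged cell. If that cell carries a Poisson process $N$, put $\lambda_0=\sum_{i\leq2k}P_i\int P_i\,dN$. If it carries a skewed path $Y$, put $\lambda_0=\frac14(\sum_{i\leq k}P_i\int P_i\,dY)^2$. The centered integrals have $L^r$-norms $O(1/\rho)$ in the first case and $O(1)$ in the second, for every $r$. Hence all moments of
\begin{align*}
\Xi:=\rho\|\lambda-\lambda_0\|_*
\end{align*}
are bounded, for large $n$, by constants that do not depend on $h$ or $L$. The event $\{\Xi>\rho^{-1/2}\}$ has probability $o(\rho^2)$ and can be ignored. We condition on $\lambda_0$ and work on its complement. There $\rho^2\lambda_0\to1$ uniformly, and $\|\lambda_0\|_*\lesssim\rho^{-2}$ because $\lambda_0$ is a polynomial of degree at most $2k$. Thus $v:=\sqrt{\lambda/\lambda_0}$ satisfies $\|v-1\|_*\lesssim\rho\Xi$. The maps below depend only on $\lambda_0$ and $h$, and are defined whenever $\lambda_0>0$.

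{\it (II) An adapted Haar basis.} Repeatedly split the cell to be converted into halves of equal $\lambda_0$-mass. An interval $J$ of generation $i$ has length $\asymp2^{-i}$, mass $m_J=\int_J\lambda_0\asymp\rho^{-2}2^{-i}$, and halves $J^\pm$. Let $h=2^{-i_0}$. The functions
\begin{align*}
\widetilde e_J=\sqrt{\lambda_0/m_J}\,\mathbf 1_J\quad(i=i_0),\qquad\psi_J=\sqrt{\lambda_0/m_J}\,(\mathbf 1_{J^+}-\mathbf 1_{J^-})\quad(i\geq i_0)
\end{align*}
form an orthonormal basis on the cell. The oscillation $o_J$ of $v$ on $J$ is $\lesssim\rho\Xi2^{-i(\beta\wedge1)}$. Summing over all generations $i\geq i_0$,
\begin{align}
\sum_J\big(o_J^2+m_Jo_J^4\big)\lesssim\rho^2(\Xi^2+\Xi^4)h^{2\omega}.
\label{eq.osc}
\end{align}
Put $\mu_J=\int_J\lambda$ and $p_J=\mu_{J^+}/\mu_J$. With $\bar v=\sqrt{\mu_J/m_J}$ we have $v^2=2\bar vv-\bar v^2+O(o_J^2)$ on $J$. Integrating against $\lambda_0$ over $J^\pm$ and using $\theta=2\sqrt{\lambda_0}\,v$ gives $|2p_J-1|\lesssim o_J$ and
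\begin{align}
\big|\langle\theta,\psi_J\rangle-\sqrt{\mu_J}(2p_J-1)\big|\lesssim\sqrt{m_J}\,o_J^2,\qquad\big|\langle\theta,\widetilde e_J\rangle-2\sqrt{\mu_J}\big|\lesssim\sqrt{m_J}\,o_J^2.
\label{eq.means}
\end{align}

{\it (III) Fine levels.} Let $N_J$ be the Poisson count in $J$. Let $\xi_J$ be independent and uniform on $[-\frac12,\frac12)$, and let $G_r$ be the c.d.f.\ of the sum of such a variable and an independent $\operatorname{Bin}(r,\frac12)$ variable. Put $X_J=\Phi^{-1}\circ G_{N_J}(N_{J^+}+\xi_J)$. By Theorem 5 of \cite{BCLZ}, in the form (3.7) given there, conditionally on $N_J$ and for every $b\in\R$,
\begin{align}
H^2\big(X_J,\mN(b,1)\big)\lesssim\big(b-\sqrt{N_J}(2p_J-1)\big)^2+(2p_J-1)^2+N_J(2p_J-1)^4.
\label{eq.quantile}
\end{align}
Take $b=\langle\theta,\psi_J\rangle$. Since $\E(\sqrt{N_J}-\sqrt{\mu_J})^4\leq4$ and $\|N_J\|_2\leq1+\mu_J$, the right-hand side has $L^2$-norm $\lesssim o_J^2+m_Jo_J^4$ by \eqref{eq.means}.

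Compare the joint law of the counts of generation $i_0$ and all the $X_J$ with the law in which the $X_J$ are replaced by independent $\mN(\langle\theta,\psi_J\rangle,1)$ variables. As in (3.3) of \cite{BCLZ}, the squared Hellinger distance telescopes into a sum over generations. Each term is the integral of the conditional squared distance against the geometric mean of the two laws of the earlier variables. By the Cauchy--Schwarz inequality it is at most the $L^2$-norm of that conditional squared distance under the first law. The $X_J$ of one generation are conditionally independent, so the total is bounded by a multiple of \eqref{eq.osc}. The counts of all generations, and hence the Poisson process, can be recovered from the counts of generation $i_0$ and the $X_J$. The same bound thus holds in the reverse direction.

{\it (IV) The coarse level.} Apply Lemma \ref{lem.poisson} to each count of generation $i_0$, with $t=\rho h^{-1/2}$ and $b=\langle\theta,\widetilde e_J\rangle$. By \eqref{eq.means}, the squared Hellinger error in either direction is at most a multiple of \eqref{eq.osc}, plus $o(\rho^2)$. We arrive at the coefficients of a path with law \eqref{eq.S}, restricted to the cell and with the $\widetilde e_J$ in place of the $e_i$. Since $\rho^2\lambda_0\to1$, each $\widetilde e_J$ converges in $L^2$ to the corresponding $e_i$. The two densities with respect to $Q_\theta$ thus differ by $o(\rho)$ in $L^2$. Both are bounded away from zero, so their squared Hellinger distance is $o(\rho^2)$. Taking the expectation over $\Xi$ completes the proof.
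\end{proof}

\section{Upper bounds for skewed white noise}
\label{sec.ub}

Let $\kappa(h)$ be defined as in \eqref{eq.kappa}, with $s_h$ in place of $s_V$. Since $\E s_h=0$, we have $\kappa(h)\leq\|s_h\|_2/\sqrt L=\sqrt6/(12h)$. Put $c_\beta=1$ if $\beta$ is not an integer. For integer $\beta$, let $c_\beta>0$ be the constant in the proof of Lemma \ref{lem.filter}. This section proves the following bound.

\begin{prop}
\label{prop.ub}
For every $h$ and $\eta>0$ there is an even integer $L$ with the following property. If \eqref{eq.B} holds and $\max_j|\theta_j|_\beta\leq c_\beta+o(1)$ uniformly in the parameter, then
\begin{align*}
\Delta(\mS_h,\mG)\leq\Psi\big((\kappa(h)+2\eta)\tau\big)+o(\tau).
\end{align*}
\end{prop}

\subsection{Removing low frequencies}

The parameter of a block has an unbounded polynomial part and does not vanish at the endpoints. The next lemma maps it into $\mB_L$ by a contraction that hardly affects the directions in which the noise is skewed.

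\begin{lem}
\label{lem.filter}
For every $h$ and $\eta>0$ there are an even integer $L$, a number $\eta'>0$ and a finite rank operator $B$ on $L^2[0,L]$ such that $0<\|B\|<1$,
\begin{align*}
B\theta\in\mB_L\quad\text{whenever }|\theta|_\beta\leq c_\beta+\eta',\qquad\text{and}\qquad\sum_i\|e_i-B^*e_i\|_2^2\leq\eta^2hL.
\end{align*}
\end{lem}

\begin{proof}
Extend all functions by zero. Let $\varphi$ be smooth and supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\ldots,k$. Write $\varphi_M=M^{-1}\varphi(\cdot/M)$. For a large integer $N$ put
\begin{align*}
T\theta=\theta-\frac1N\sum_{i=1}^N\varphi_{M_i}*\theta,\qquad M_i=2^{N+i}.
\end{align*}
Since $|\widehat\varphi(\xi)-1|\lesssim|\xi|$ and $|\widehat\varphi(\xi)|\lesssim1/|\xi|$, the sum $\sum_i\widehat\varphi(M_i\xi)$ differs from $\#\{i:M_i|\xi|\leq1\}$ by a bounded amount. Hence $\|T\|\leq1+C/N$.

Let $\eta'=1/N$ and $|\theta|_\beta\leq c_\beta+\eta'$, and work on $[4^N,L-4^N]$. By Taylor's formula, the derivatives of $T\theta$ of orders $0,\ldots,k$ are bounded there by a constant $C_N$. Suppose that $\alpha<1$. Write $D(w)=w^{(k)}(x)-w^{(k)}(y)$ and $r=|x-y|$. Then
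\begin{align*}
D(\varphi_M*\theta)=D(\theta)+O(M^\alpha)\quad\text{if }M\leq r,\qquad D(\varphi_M*\theta)=O(rM^{\alpha-1})\quad\text{if }M>r.
\end{align*}
Summed over $M=M_i$, both error terms give $O(r^\alpha)$. So $D(T\theta)=bD(\theta)+O(r^\alpha/N)$ for some $b\in[0,1]$, and $|T\theta|_\beta\leq1+C/N$ on this interval. If $\alpha=1$, the same bound holds with $c_\beta=1/(1+\|\varphi\|_1)$.

Let $0\leq\chi\leq1$ be smooth, supported in $[\sqrt L,L-\sqrt L]$ and equal to one on $[2\sqrt L,L-2\sqrt L]$, with $|\chi^{(i)}|\lesssim L^{-i/2}$. Put $\Pi w=\chi\cdot(w-\int\chi w/\int\chi)$. This operator is a self-adjoint contraction, being an orthogonal projection multiplied on both sides by $\sqrt\chi$. The function $\Pi T\theta$ has integral zero. By Leibniz' rule its $k$-th derivative is bounded uniformly in $L$, and for $L$ large given $N$ its seminorm on $\R$ is at most $1+C/N$, with a new $C$.

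Let $\psi$ be a smooth probability density supported in $[-1,1]$, and let $P_{\sigma'}$ average over the cells of a grid of mesh $\sigma'$. Define
\begin{align*}
B\theta=(1-C'/N)\,\psi_\sigma*(P_{\sigma'}\Pi T\theta).
\end{align*}
This operator has finite rank. Convolution with $\psi_\sigma$ does not increase the seminorm. The functions $w=\Pi T\theta$ are equicontinuous, so $\psi_\sigma*(P_{\sigma'}w-w)\to0$ in $C^{k+1}$ as $\sigma'\to0$, uniformly in $\theta$. Choose $C'$ large, independently of $N$. Then $\|B\|<1$, and $B\theta$ satisfies \eqref{eq.BL} when $L$ is large, $\sigma$ is small and $\sigma'$ is small given $\sigma$. The last condition in \eqref{eq.BL} holds because $B\theta$ vanishes within distance $\sqrt L-1$ of the endpoints.

As $\sigma,\sigma'\to0$, we have $B^*e_i\to(1-C'/N)T^*\Pi e_i$. For all but a fraction $O(L^{-1/2})$ of the indices, $\chi e_i=e_i$. For these, $\|\Pi e_i-e_i\|_2\lesssim L^{-1/2}$ and $\|T^*e_i-e_i\|_2\leq\|\varphi_{M_1}\|_2\|e_i\|_1\lesssim2^{-N/2}$. For the others, $\|e_i-B^*e_i\|_2\leq2$. The average of $\|e_i-B^*e_i\|_2^2$ over the $L/h$ indices can thus be made smaller than $\eta^2h^2$.
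\end{proof}

\subsection{Jump kernels and duality}

Let $V$ be the range of $B$, identified with a Euclidean space. The set $\mK=V\cap\mB_L$ is compact and symmetric, and it spans $V$. Let $\bar s(z)=\E[s_h\mid Z_V=z]$. For a bounded measurable function $w\geq0$ on $V\times V$ and $\rho\leq1/\|w\|_\infty$, consider the Markov kernel that jumps from $x$ into $dy$ with probability $\rho w(x,y)\phi(y)\,dy$ and otherwise stays at $x$. It maps $\mN(\vartheta,\Id)$ to the law with density $\phi(y-\vartheta)(1+\rho r^w_\vartheta(y))$, where
\begin{align}
r^w_\vartheta(y)=\frac{\phi(y)}{\phi(y-\vartheta)}\int w(x,y)\phi(x-\vartheta)\,dx-\int w(y,x)\phi(x)\,dx.
\label{eq.r}
\end{align}
Both terms are bounded in every $L^p(\mN(\vartheta,\Id))$ with $p<\infty$, uniformly over $\vartheta\in\mK$.

\begin{lem}
\label{lem.duality}
For $1<p<2$ and either choice of sign,
\begin{align*}
\inf_w\sup_{\vartheta\in\mK}\big\|r_\vartheta^w\pm\bar s(\cdot-\vartheta)\big\|_{L^p(\mN(\vartheta,\Id))}\leq\kappa(h)\sqrt L.
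\end{align*}
\end{lem}

\begin{proof}
The $p$-th power of the norm is convex in $w$ and continuous in $\vartheta$. By the minimax theorem \cite{F}, it suffices to bound $\inf_w\|r^w\pm\bar s\|_{L^p(\P)}$ for every prior $\pi$ on $\mK$, where $\P$ is the joint law of $\vartheta\sim\pi$ and $X\sim\mN(\vartheta,\Id)$. Mixing $\pi$ with a small multiple of another prior, we may assume that its support is $\mK$.

The functions $r^w$ form a convex cone. Let $q=p/(p-1)>2$. By the Hahn--Banach theorem, the infimum is at most the supremum of $|\E[g\bar s]|$ over all $g(\vartheta,x)$ with $\|g\|_{L^q(\P)}\leq1$ and $\E[gr^w]\leq0$ for every $w$. Fix such a $g$. Put $\bar\phi(x)=\sup_{\vartheta\in\mK}\phi(x-\vartheta)$. Because $q>2$, H\"older's inequality gives
\begin{align}
\int\|g(\cdot,x)\|_{L^2(\pi)}^2\,\bar\phi(x)\,dx=\E\Big[g^2\frac{\bar\phi(X)}{\phi(X-\vartheta)}\Big]<\infty.
\label{eq.envelope}
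\end{align}
By \eqref{eq.r} and Fubini's theorem,
\begin{align*}
\E[gr^w]=\iint w(x,y)\phi(y)\int\big(g(\vartheta,y)-g(\vartheta,x)\big)\phi(x-\vartheta)\,\pi(d\vartheta)\,dx\,dy.
\end{align*}
With $\pi_x$ the posterior given $X=x$, the constraint on $g$ therefore says that
\begin{align}
\int g(\cdot,y)\,d\pi_x\leq\int g(\cdot,x)\,d\pi_x\qquad\text{for almost all }(x,y).
\label{eq.bayes}
\end{align}
We show that $g$ is an $L^2(\P)$-limit of realized gains of block problems. Such gains depend only on $(\vartheta,X)$, so they satisfy $|\E[g\bar s]|=|\E[gs_h]|\leq\kappa(h)\sqrt L\|g\|_2$, and the lemma follows.

The posterior mean $\widehat\vartheta(y)$ is bounded and continuous. It is injective, as the gradient of a strictly convex log-Laplace transform. Put $\widetilde g(\vartheta,y)=g(\vartheta,y)-\varepsilon|\vartheta-\widehat\vartheta(y)|^2$ and $n(y)=\|\widetilde g(\cdot,y)\|_{L^2(\pi)}$. By \eqref{eq.envelope} and Lusin's theorem, there are $M<\infty$ and a compact set $C\subset\{n\leq M\}$ such that $y\mapsto\widetilde g(\cdot,y)\in L^2(\pi)$ is continuous on $C$ and
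\begin{align*}
\int_{V\setminus C}\big(M^2+n(x)^2\big)\bar\phi(x)\,dx\leq\varepsilon.
\end{align*}
Removing a null set, we may assume that $C$ is the support of Lebesgue measure restricted to $C$. Then \eqref{eq.bayes} extends by continuity to all $x,y\in C$. Because of the quadratic term, for $x\in C$ the function $y\mapsto\int\widetilde g(\cdot,y)\,d\pi_x$ has the unique maximizer $y=x$ on $C$.

Take a finite $1/N$-net of $C$ as the set of actions. Take bounded gains $u_N(\cdot,y)$ within distance $1/N$ of $\widetilde g(\cdot,y)$ in $L^2(\pi)$. This defines a block problem, with Bayes action $a_N(x)$. Let $x\in C$. Since $d\pi_x/d\pi$ is bounded, every limit point of $a_N(x)$ is a maximizer, so $a_N(x)\to x$. Hence $u_N(\cdot,a_N(x))\to\widetilde g(\cdot,x)$ in $L^2(\pi)$. By dominated convergence on $C$,
\begin{align*}
\limsup_{N\to\infty}\E\big(u_N(\vartheta,a_N(X))-\widetilde g(\vartheta,X)\big)^2\leq2\int_{V\setminus C}(M^2+n^2)\bar\phi\leq2\varepsilon.
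\end{align*}
Letting $\varepsilon\to0$ proves the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop.ub}}

Take $L$ and $B$ from Lemma \ref{lem.filter} and set $p=1+\|B\|^2<2$. By Lemma \ref{lem.duality}, choose $w$ with $\|r_\vartheta^w+\bar s(\cdot-\vartheta)\|_p\leq(\kappa(h)+\eta)\sqrt L$ for all $\vartheta\in\mK$. On each block apply the following kernel. Given the path $Y$, draw an independent standard normal vector $\xi$ in $V$ and form
\begin{align*}
X=\sum_iv_i\int(B^*v_i)\,dY+(\Id-BB^*)^{1/2}\xi.
\end{align*}
Move $X$ to $X'$ with the jump kernel, and return $dY'=dY+B^*(X'-X)\,dt$.

Suppose first that $Y\sim Q_\theta$. Then $X\sim\mN(B\theta,\Id)$, where $B\theta\in\mK$ for large $n$. The path $dY-B^*X\,dt$ is uncorrelated with $X$, hence independent of it. So $Y'$ has density $1+\rho\widetilde r$ with respect to $Q_\theta$, where $\widetilde r=\E[r^w_{B\theta}(X)\mid Y]$.

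We use Nelson's hypercontractive inequality \cite{Nel}. It states that $\|\E[F(Z')\mid Z]\|_2\leq\|F(Z')\|_p$ for jointly Gaussian standard vectors $Z,Z'$ whose cross-covariance has operator norm at most $\sqrt{p-1}$. With $\widetilde s=\E[\bar s(X-B\theta)\mid Y]$, it gives $\|\widetilde r+\widetilde s\|_2\leq(\kappa(h)+\eta)\sqrt L$. The variables $s_h$ and $\widetilde s$ are triple Wiener integrals, with kernels $-(12\sqrt h)^{-1}\sum_ie_i^{\otimes3}$ and $-(12\sqrt h)^{-1}\sum_i(B^*e_i)^{\otimes3}$. Changing one tensor factor at a time, and using $\|B\|\leq1$ and the orthonormality of the $e_i$,
\begin{align*}
\|s_h-\widetilde s\|_2\leq\frac{3\sqrt6}{12\sqrt h}\Big(\sum_i\|e_i-B^*e_i\|_2^2\Big)^{1/2}\leq\eta\sqrt L.
\end{align*}
Consequently,
\begin{align}
\|s_h+\widetilde r\|_2\leq(\kappa(h)+2\eta)\sqrt L.
\label{eq.residual}
\end{align}

Now let $Y\sim S_\theta^h=(1+\psi)Q_\theta$. Here $\psi$ is uniformly bounded and $\|\psi\|_1=O(\rho)$. The kernel acts on measures as $\Id+\rho(\mA_+-\mA_-)$, with positive operators $\mA_\pm$ of norm at most $\|w\|_\infty$. The $Q_\theta$-densities of $\mA_\pm Q_\theta$ are conditional expectations of the two terms in \eqref{eq.r}, so they are bounded in $L^8$. By positivity, the densities of $\mA_\pm(\psi Q_\theta)$ are bounded in $L^8$ as well. They are $O(\rho)$ in $L^1$, and therefore $o(1)$ in $L^4$. By \eqref{eq.sh}, the output has $Q_\theta$-density
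\begin{align*}
1+\rho\big(s_h+\widetilde r+o(1)\big)\qquad\text{in }L^4(Q_\theta),
\end{align*}
uniformly in $\theta$. Lemma \ref{lem.clt}(i), applied along an arbitrary sequence of parameters, and \eqref{eq.residual} give the bound for $\delta(\mS_h,\mG)$.

For $\delta(\mG,\mS_h)$ use the other sign in Lemma \ref{lem.duality}, so that $\|\widetilde r-s_h\|_2\leq(\kappa(h)+2\eta)\sqrt L$. The image of $Q_\theta$ then has density $1+\rho(\widetilde r-s_h+o(1))$ with respect to $S_\theta^h$. Second moments under $S_\theta^h$ and $Q_\theta$ differ by $o(1)$, and Lemma \ref{lem.clt}(i) applies again. \qed

\section{Lower bounds for skewed white noise}
\label{sec.lb}

We place an independent copy of a block problem on every block and reward a function of the weighted total gain. The Bayes rule of this problem need not act block by block. The main step is to show that this makes no difference to first order.

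\begin{prop}
\label{prop.lb}
Fix a block problem with $\Var g>0$, and let $h,h'\in\{\infty,1,\frac12,\ldots\}$. Suppose that \eqref{eq.B} holds and that the parameter set consists of all
\begin{align*}
\theta_j=\theta_j^0+\vartheta_j+\zeta_j(\vartheta_j),\qquad\vartheta_j\in V\cap\mB_L,
\end{align*}
where the $\theta_j^0$ are fixed and the $\zeta_j$ are continuous with $\max_j\sup_\vartheta\|\zeta_j(\vartheta)\|_2\to0$. Then
\begin{align*}
\delta(\mS_h,\mS_{h'})\geq\Psi(|b|\tau)-o(\tau),\qquad b:=\frac{\E[g(s_{h'}-s_h)]}{\sqrt{L\Var g}}.
\end{align*}
\end{prop}

\begin{proof}
Reflecting the problem through $\vartheta\mapsto-\vartheta$ changes the sign of $b$. We may thus assume that $b>0$, and also that $\Var g=1$. Draw the $\vartheta_j$ independently from $\pi$ and the data $Y=(Y_j)$ from $\mS_h$. All expectations refer to this law.

Let $a_j^*$ be the action that maximizes $\E[u(\vartheta_j,a)\mid Y_j]$, and let $d_j$ be its lead over the second best action. Put $g_j=u(\vartheta_j,a_j^*)$. After subtracting the drift $\theta_j^0$, the law of $(\vartheta_j,Y_j)$ converges in total variation to its law in the block problem, uniformly in $j$. The posterior expected gains therefore converge in probability. Ties have probability zero in the block problem, so $a_j^*$ agrees with its Bayes action with probability tending to one. Write $dS^{h'}_{\theta_j}/dS^h_{\theta_j}=1+\rho_jU_j$. By \eqref{eq.sh} the $U_j$ are bounded in $L^4$, and uniformly in $j$,
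\begin{align}
\Var g_j\to1,\qquad\E[g_jU_j]\to b\sqrt L,\qquad\P(d_j\leq\varepsilon_n)\to0\quad\text{whenever }\varepsilon_n\to0.
\label{eq.blocklimits}
\end{align}

Let $w_j=\sqrt L\rho_j/\tau$, so that $\sum_jw_j^2=1$ and $\bar w:=\max_jw_j\to0$. For a vector of actions $a=(a_j)$ put
\begin{align*}
T(a)=\sum_jw_j\big(u(\vartheta_j,a_j)-\E g_j\big).
\end{align*}
Fix a strictly increasing Lipschitz function $F:\R\to[0,1]$, and let $\widehat a(Y)$ be a Bayes rule for the gain $F(T(a))$ in $\mS_h$. We claim that
\begin{align}
T(\widehat a)-T(a^*)\to0\qquad\text{in probability}.
\label{eq.claim}
\end{align}
Given $Y$, the difference $T(a)-T(a^*)$ is a sum of independent terms. Denote its conditional mean by $-\Gamma(a)$, so that $\Gamma(a)\geq\sum_jw_jd_j\mathbf 1(a_j\neq a_j^*)$. Its conditional variance is at most a multiple of
\begin{align*}
\sum_jw_j^2\mathbf 1(a_j\neq a_j^*)\leq\sum_jw_j^2\mathbf 1(d_j\leq\sqrt{\bar w})+\sqrt{\bar w}\,\Gamma(a).
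\end{align*}
By \eqref{eq.blocklimits}, the conditional variance is thus at most $V_n(1+\Gamma(a))$, where $V_n=V_n(Y)$ does not depend on $a$ and tends to zero in probability.

Let $\eta>0$. On the event $\{\Gamma(\widehat a)\geq\eta\}$, optimality of $\widehat a$ and Chebyshev's inequality give
\begin{align*}
\E[F(T(a^*))\mid Y]\leq\E[F(T(\widehat a))\mid Y]\leq\E[F(T(a^*)-\eta/2)\mid Y]+4V_n(1+\eta)/\eta^2.
\end{align*}
Since $\E T(a^*)^2=O(1)$ and $F$ is strictly increasing, $\E[F(T(a^*))-F(T(a^*)-\eta/2)\mid Y]$ is bounded away from zero in probability. Hence $\P(\Gamma(\widehat a)\geq\eta)\to0$. The conditional mean and variance of $T(\widehat a)-T(a^*)$ therefore tend to zero in probability, which proves \eqref{eq.claim}.

For a gain with values in $[0,1]$, the deficiency $\delta(\mS_h,\mS_{h'})$ is at least the Bayes gain in $\mS_{h'}$ minus the Bayes gain in $\mS_h$. Use the rule $\widehat a$ in both experiments. With $\Lambda=\prod_j(1+\rho_jU_j)$,
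\begin{align*}
\delta(\mS_h,\mS_{h'})\geq\E\big[F(T(\widehat a))(\Lambda-1)\big]=\E\big[F(T(a^*))(\Lambda-1)\big]+o(\tau),
\end{align*}
by \eqref{eq.claim}, the Cauchy--Schwarz inequality and $\|\Lambda-1\|_2=O(\tau)$. By Lemma \ref{lem.clt}(ii), the right-hand side equals $\E F(\xi+b\tau)-\E F(\xi)+o(\tau)$ with $\xi\sim\mN(0,1)$. Along a subsequence on which $\tau\to\tau_0\geq0$, divide by $\tau$, pass to the limit, and let $F$ approach the indicator of $(b\tau_0/2,\infty)$. The resulting lower bound is the limit of $\Psi(b\tau)/\tau$, as required.
\end{proof}

Combining this with Proposition \ref{prop.reduction} identifies the limit of $\kappa(h)$.

\begin{lem}
\label{lem.kappa}
For every $\beta>1/2$ we have $0<\kappa_\beta<\infty$ and $|\kappa(h)-\kappa_\beta|\leq C(\beta)h^\omega$.
\end{lem}

\begin{proof}
Fix a block problem with $\Var g>0$, and finite $h,h'$. Take $m=n$, $\rho_j=1/n$ and $\theta_j=2n+\vartheta_j$, so that $\tau\to0$. Proposition \ref{prop.reduction} gives $\delta(\mS_h,\mS_{h'})\leq(Ch^\omega+Ch'^\omega+o(1))\tau$. Proposition \ref{prop.lb} then yields
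\begin{align*}
|\E[g(s_{h'}-s_h)]|\leq\sqrt{2\pi}\,C(h^\omega+h'^\omega)\sqrt{L\Var g}.
\end{align*}
Let $P_{h'}$ average over the cells of mesh $h'$. The variable $\E[s_{h'}\mid Z_V]$ is the cubic Hermite polynomial in the coordinates of $Z_V$ with coefficient tensor $-\frac1{12}\int(P_{h'}v_i)(P_{h'}v_j)(P_{h'}v_l)$. It converges to $s_V$ as $h'\to0$. Since $g$ depends only on $(\vartheta,Z_V)$, we obtain $|\E[g(s_V-s_h)]|\leq\sqrt{2\pi}\,Ch^\omega\sqrt{L\Var g}$, with $C$ independent of the problem. This proves the approximation, and finiteness follows from $\kappa(1)<\infty$.

For positivity, choose $\vartheta_0\in\mB_2$ with $\int\vartheta_0^3\neq0$, and put $r=\|\vartheta_0\|_2$ and $v=\vartheta_0/r$. Let $\pi$ be uniform on $\{\pm\vartheta_0\}$, and set $u(\cdot,0)=0$, $u(\vartheta_0,1)=1$ and $u(-\vartheta_0,1)=-e^{2r}$. The Bayes action is $\mathbf 1(\int v\,dY>1)$, and $s_V=-\frac1{12}H_3(\int v\,dW)\int v^3$. From $\int_x^\infty H_3\phi=(x^2-1)\phi(x)$ we find $\E[gH_3(\int v\,dW)]=-2r\phi(1-r)\neq0$.
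\end{proof}

\section{Completion of the proofs}
\label{sec.completion}

\begin{proof}[Proof of Theorem \ref{thm.ub}]
Passing to subsequences, assume that $\bar I_n$ converges in $[0,\infty]$. If the limit is infinite there is nothing to prove, since $\kappa_\beta>0$. Otherwise fix $h$ and $\eta$, take $L$ from Proposition \ref{prop.ub}, and put $A_*=A$. By Lemma \ref{lem.rescale}, the assumptions of Propositions \ref{prop.reduction} and \ref{prop.ub} hold along every sequence of charts, with $C_0=2$ and $\tau^2\leq(1+o(1))\bar I_n$. Together with \eqref{eq.poissonization} and Lemma \ref{lem.loc}, they give
\begin{align*}
\delta_n\leq\Psi\big((\kappa(h)+2\eta)\bar I_n^{1/2}\big)+(Ch^\omega+o(1))\bar I_n^{1/2}.
\end{align*}
Here $\Psi(\kappa_\beta\bar I_n^{1/2})\asymp\bar I_n^{1/2}$, because $\bar I_n$ is bounded. Let $n\to\infty$, then let $h,\eta\to0$ and use Lemma \ref{lem.kappa}.
\end{proof}

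\begin{proof}[Proof of Theorem \ref{thm.lb}]
Fix $A_*<A$, a value of $h$ and a block problem. Choose a chart with $f_n\in\Theta_n(c)$ and form the blocks of Section \ref{sec.blocks}. For $\vartheta_j\in V\cap\mB_L$ define $f=f_n+p$, where
\begin{align*}
p(x_j+\ell_Jt)=A_*\ell_J^\beta\,\vartheta_j(t),\qquad t\in[0,L].
\end{align*}
We first check that $f\in\Theta_n$ for large $n$. Write $\ell(x)=\ell_J$ for $x\in J$. By \eqref{eq.BL}, $\int p=0$ and $|p|_\beta\leq A_*$. For two points in different blocks, the seminorm bound follows from the last condition in \eqref{eq.BL}. By \eqref{eq.scales},
\begin{align*}
|p^{(i)}|\lesssim\ell^{\beta-i}=o\big(f_n^{1-i/\beta}\big),\qquad0\leq i\leq k.
\end{align*}
So $f$ is a density, $f/f_n\to1$ uniformly, and $f$ satisfies the flatness condition with constant $R$.

To bound $|f|_\beta$, put $r(x)=(\ell(x)f_n(x)^{1/\beta})^{1/2}$, so that $\ell\ll r\ll f_n^{1/\beta}$. If $|x-y|\leq r(x)$, then (a) and \eqref{eq.flat} give
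\begin{align*}
|f_n^{(k)}(x)-f_n^{(k)}(y)|\lesssim\big(|x-y|/f_n(x)^{1/\beta}\big)^{1-\alpha}|x-y|^\alpha=o(|x-y|^\alpha).
\end{align*}
If $|x-y|>r(x)\vee r(y)$, then $|p^{(k)}(x)-p^{(k)}(y)|\lesssim\ell(x)^\alpha+\ell(y)^\alpha=o(|x-y|^\alpha)$. Hence $|f|_\beta\leq(A'\vee A_*)+o(1)\leq A$, and $f\in\Theta_n$ by (b).

Restricting the parameter space to these densities can only decrease the deficiencies, and \eqref{eq.poissonization} applies to the restricted space. Let $\theta_j^0$ correspond to $f_n$. Since $A_*\sqrt{n/c_J}\,\ell_J^{\beta+1/2}\to1$, we have $\theta_j=\theta_j^0+(1+o(1))\vartheta_j$ uniformly. Suppose that $I_n(f_n)$ is bounded. Then \eqref{eq.B} holds by Lemma \ref{lem.rescale}, and Propositions \ref{prop.reduction} and \ref{prop.lb} give
\begin{align}
\delta_n\geq\Psi\Big(\frac{|\E[gs_h]|}{\sqrt{L\Var g}}\,\tau\Big)-(Ch^\omega+o(1))\tau,
\label{eq.final}
\end{align}
where $\tau^2\sim(A_*/A)^{4/(2\beta+1)}I_n(f_n)$ and $C$ does not depend on the block problem. Let $n\to\infty$, optimize over the block problem, and then let $h\to0$ and $A_*\to A$.

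If $I_n(f_n)\to\infty$, perturb only some of the blocks. The data on the others are ancillary and can be dropped. Since $\max_j\rho_j\to0$, we can make $\tau$ converge to any prescribed $\tau_0>0$. Then \eqref{eq.final} gives $\liminf\delta_n\geq\Psi(\kappa_\beta\tau_0)$, and so $\delta_n\to1$. The general case follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
{\it (i):} A density with $|f|_\beta\leq A$ is within a bounded $C^k$-distance of a polynomial of degree $k$ and has $L^1$-norm one. Its first $k$ derivatives are therefore uniformly bounded, and $\Theta\subset\mF^\beta(A,R/2)$ for some $R$. Given $f\in\Theta$ and a smooth probability density $\psi$ with compact support in $(0,1)$, put
\begin{align}
f^\sigma(x)=\int f\big((1-\sigma)x+\sigma y\big)\psi(y)\,dy
\label{eq.smooth}
\end{align}
and $f_0=(1-\eta)(f^\sigma+1-\int f^\sigma)+\eta$. If $\sigma$ is small given $\eta$, then $f_0$ is a smooth density with $|f_0|_\beta\leq(1-\eta)A$ and $\min f_0>\varepsilon$. The constant sequence $f_0$ is interior, and $f_0\to f$ uniformly as $\sigma,\eta\to0$. Apply Theorems \ref{thm.ub} and \ref{thm.lb}.

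{\it (ii):} Condition \eqref{eq.regular} holds because $(2\beta-1)/(2\beta+3)<\beta/(\beta+1)$. For $f\in\Theta_n$ and $M>1$, let $E=\{f\leq M\varepsilon_n\}$. If $E\neq\varnothing$, then
\begin{align*}
1\leq M\varepsilon_n+A\int_0^1\operatorname{dist}(x,E)^\beta dx\leq M\varepsilon_n+\frac A{\beta+1}(1-|E|)^{\beta+1}.
\end{align*}
So $|E|\leq z_A+o(1)$ and $\int f^{-\gamma}\leq(z_A+M^{-\gamma}+o(1))\varepsilon_n^{-\gamma}$, with $M$ arbitrary.

Conversely, fix $\eta>0$. Apply \eqref{eq.smooth} to the density $A'(x-z_{A'})_+^\beta$ and normalize. For $A'<A$ close to $A$ and $\sigma$ small, this gives a smooth density $f_0$ with $|f_0|_\beta<A$ that vanishes on $[0,z_A-\eta]$. The sequence $f_n=(1+\eta)\varepsilon_n+(1-(1+\eta)\varepsilon_n)f_0$ is interior, and $\int f_n^{-\gamma}\geq(z_A-\eta)(1+\eta)^{-\gamma}\varepsilon_n^{-\gamma}$. Since $n^{(1-2\beta)/(2\beta+1)}\varepsilon_n^{-\gamma}\to c^{-\gamma}$, Theorems \ref{thm.ub} and \ref{thm.lb} give the limit.
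\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.int}]
For the upper bound, repeat the proof of Theorem \ref{thm.ub} with $A_*$ so large that Lemma \ref{lem.rescale} gives $|\theta_j|_\beta\leq c_\beta$. For the lower bound, repeat the proof of Theorem \ref{thm.lb} with $A_*=A-A'$, so that $|f|_\beta\leq A$ by the triangle inequality. In both cases $\kappa_\beta$ is multiplied by $(A_*/A)^{2/(2\beta+1)}$.
\end{proof}

\appendix

\section{Technical results}

The first lemma uses the mean-matching root transformation $2\sqrt{N+1/4}$ of \cite{BCZZZ}. A single uniform variable added to $N$ would leave an error of the same order as the skewness, so we add two.

\begin{lem}
\label{lem.poisson}
Let $N$ be Poisson with mean $\mu$, let $X$ have density $q_t(\cdot-b)$ with $q_t$ as in \eqref{eq.q}, and let $\xi_1,\xi_2$ be independent and uniform on $[-\frac12,\frac12]$. Put $\widetilde X=2\sqrt{(N+\xi_1+\xi_2+1/4)_+}$, and let $\widetilde N$ be the integer closest to $(X^2-1)/4$. If $\mu\to\infty$ and $t\sqrt\mu\to1$, then, with a universal constant $C$,
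\begin{align*}
H(\widetilde X,X)+H(\widetilde N,N)\leq C|b-2\sqrt\mu|+o(t).
\end{align*}
\end{lem}

\begin{proof}
The location family $q_t$ has bounded Fisher information for $t\leq1$, and $H(q_t,q_{t'})\lesssim|t-t'|$. We may therefore assume that $b=2\sqrt\mu$ and $t=\mu^{-1/2}$. Let $\varepsilon=\mu^{-1}\log^6\mu$. For $|x-\mu|\leq\sqrt\mu\log\mu$, put $z=2\sqrt x-2\sqrt\mu$ and
\begin{align*}
p(x)=x^{-1/2}\phi(z)\big(1-tz^3/12\big).
\end{align*}
We have $x\log(x/\mu)-x+\mu=z^2/2+tz^3/12+O(z^4/\mu)$. Stirling's formula thus gives $\P(N=x)=p(x)(1+O(\varepsilon))$ at integers $x$ in this range. Moreover $2\sqrt{x+1/4}-2\sqrt\mu=z+t/4+O(\mu^{-1}\log\mu)$ and $H_3(z)/12+z/4=z^3/12$. So the density of $(X^2-1)/4$ is also $p(x)(1+O(\varepsilon))$.

The density of $N+\xi_1+\xi_2$ is the linear interpolation of the Poisson probabilities. Since $|p''|\lesssim\varepsilon p$, both linear interpolation and averaging over centered unit intervals change $p$ by a factor $1+O(\varepsilon)$. Outside the range considered, all these laws have mass $O(\mu^{-3})$. Hence $H(N+\xi_1+\xi_2,(X^2-1)/4)$ and $H(N,\widetilde N)$ are $O(\varepsilon)=o(t)$. Finally apply the map $x\mapsto2\sqrt{(x+1/4)_+}$ and use $\P(X<0)=O(e^{-\mu})$.
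\end{proof}

\begin{lem}
\label{lem.clt}
Let $\tau^2=L\sum_j\rho_j^2=O(1)$ and $\max_j\rho_j=o(\tau)$. Let $U_j$ be independent and centered, with $1+\rho_jU_j\geq0$ and $\max_j\E U_j^4=O(1)$. Put $\Lambda=\prod_j(1+\rho_jU_j)$.
\begin{itemize}
\item[(i)] $\|\Lambda-1\|_2=O(\tau)$ and $\frac12\E|\Lambda-1|=\Psi\big((\sum_j\rho_j^2\E U_j^2)^{1/2}\big)+o(\tau)$.
\item[(ii)] Let $(U_j,g_j)$ be independent pairs with uniformly bounded $g_j$, such that $\Var g_j\to1$ and $\E[g_jU_j]\to b\sqrt L$ uniformly in $j$. Put $T=\tau^{-1}\sqrt L\sum_j\rho_j(g_j-\E g_j)$. Then, for bounded Lipschitz $F$ and $\xi\sim\mN(0,1)$,
\begin{align*}
\E[F(T)(\Lambda-1)]=\E F(\xi+b\tau)-\E F(\xi)+o(\tau).
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
Let $S=\tau^{-1}\sum_j\rho_jU_j$. Expanding the product into orthogonal terms gives $\|\Lambda-1\|_2=O(\tau)$ and $\|\Lambda-1-\tau S\|_2=O(\tau^2)$. Pass to a subsequence on which $\tau\to\tau_0$ and $\Var S\to\sigma^2$. By Lyapunov's theorem, $(S,T)$ converges in law to a centered normal pair $(S_0,\xi)$ with variances $\sigma^2$ and $1$ and covariance $b$.

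If $\tau_0=0$, uniform integrability gives $\E|\Lambda-1|/(2\tau)\to\sigma/\sqrt{2\pi}$ and $\E[F(T)(\Lambda-1)]/\tau\to b\,\E[\xi F(\xi)]$. These are the two assertions.

If $\tau_0>0$, then $\max_j|\rho_jU_j|\to0$ and $\sum_j\rho_j^2U_j^2\to\tau_0^2\sigma^2$ in probability. Hence $(\Lambda,T)$ converges in law to $(\exp(\tau_0S_0-\tau_0^2\sigma^2/2),\xi)$. As $\Lambda$ is bounded in $L^2$, the two expectations converge to $\Psi(\tau_0\sigma)$ and $\E F(\xi+b\tau_0)-\E F(\xi)$.
\end{proof}

\end{document}
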